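\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{Sobolev extension sets do not depend on the target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35; Secondary 46E36, 30L99}

\begin{abstract}
Let $1<p<\infty$ and let $Z$ be a complete doubling metric measure space with a weak $(1,p)$-Poincar\'e inequality. We prove that every real-valued $W^{1,p}$-extension set in $Z$ is an extension set for Sobolev functions with values in any Banach space. The extension operators are linear, with norm bounds independent of the target. This answers a question of Garc\'ia-Bravo, Ikonen and Zhu, with no additional hypothesis on the set.

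We also show that a $W^{1,p}$-extension set is a $W^{1,q}$-extension set for all $q$ slightly larger than $p$, and that it supports a weak $(1,p)$-Poincar\'e inequality up to some scale if $Z$ is Ahlfors $Q$-regular with $Q\le p$. Finally, the intrinsic analogue of the main theorem is false: there is a compact doubling space on which the Haj\l asz--Sobolev and Newton--Sobolev spaces coincide for real-valued functions but not for $c_0$-valued ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z=(Z,d,\mu)$ be a separable metric space with a Borel regular measure that is positive and finite on balls, and let $1<p<\infty$. We call $Z$ a \emph{$p$-PI space} if it is complete, if $\mu(2B)\le c_\mu\,\mu(B)$ for all balls $B$, and if it supports the \emph{weak $(1,p)$-Poincar\'e inequality}
\begin{equation}\label{eq:PI}
 \fint_B|u-u_B|\,d\mu\le C_P\diam(B)\Big(\fint_{\lambda_P B}\rho^p\,d\mu\Big)^{1/p}
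\end{equation}
for all balls $B$, all integrable $u\colon\lambda_PB\to\R$ and all upper gradients $\rho$ of $u$. Here $u_B=\fint_Bu\,d\mu$ is the mean of $u$ over $B$. The inequality holds \emph{up to some scale} if it holds for all balls below a fixed radius.

For a measurable set $\Omega\subset Z$ and a real Banach space $\V$, we write $W^{1,p}(\Omega;\V)$ for the Newton--Sobolev space and $M^{1,p}(\Omega;\V)$ for the Haj\l asz--Sobolev space; see Section~\ref{sec:prelim}. The set $\Omega$ is a \emph{$\V$-valued $W^{1,p}$-extension set}, with constant $K$, if every $u\in W^{1,p}(\Omega;\V)$ is the restriction of some $w\in W^{1,p}(Z;\V)$ with
\[
 \|w\|_{W^{1,p}(Z;\V)}\le K\|u\|_{W^{1,p}(\Omega;\V)}.
\]
When no target is named, it is $\R$. We always assume that every ball centered in $\Omega$ meets $\Omega$ in positive measure, so that $\Omega$ is itself a metric measure space. This amounts to discarding a null set that is invisible to the Sobolev spaces.

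Haj\l asz, Koskela and Tuominen \cite{HKT} characterized the real-valued extension domains in Ahlfors regular $p$-PI spaces by a measure-density condition and the equality $W^{1,p}(\Omega)=M^{1,p}(\Omega)$. Garc\'ia-Bravo, Ikonen and Zhu \cite{GIZ} began the study of Banach-valued extension sets. Their work is organized around the following problem, the first part of \cite[Question~1.1]{GIZ}.

\begin{question}\label{q}
Let $Z$ be a $p$-PI space, $1<p<\infty$. Does the real-valued $W^{1,p}$-extension property of a set $\Omega\subset Z$ imply the $\V$-valued one for every Banach space $\V$?
\end{question}

Assuming the measure-density condition, they reduced the problem to $\V=c_0$ \cite[Corollary~1.7]{GIZ}, and solved it for sets that also support a weak $(1,p)$-Poincar\'e inequality up to some scale. They obtained a positive answer for domains in $\R^n$ when $p\ge n$ and for planar Jordan domains as well; see \cite[Section~1.4]{GIZ}. The case $p=\infty$ is studied in \cite{GIZ2}. To our knowledge, Question~\ref{q} has remained open even for domains in $\R^n$ with $1<p<n$. In that range, extension domains need not support a $(1,p)$-Poincar\'e inequality up to any scale.

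\subsection{Extension sets}
Our main result answers Question~\ref{q} in full.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, let $Z$ be a $p$-PI space, and let $\Omega\subset Z$ be a $W^{1,p}$-extension set with constant $K$. Then, for every Banach space $\V$, we have $W^{1,p}(\Omega;\V)=M^{1,p}(\Omega;\V)$, and there is a linear extension operator
\[
 E_\V\colon W^{1,p}(\Omega;\V)\to W^{1,p}(Z;\V),\qquad \|E_\V\|\le C(p,c_\mu,C_P,\lambda_P,K).
\]
Moreover, $T\circ E_\V=E_{\mathbb W}\circ T$ for every bounded linear map $T\colon\V\to\mathbb W$.
\end{theorem}

Conversely, a $\V$-valued extension set with $\V\ne\{0\}$ is a real-valued one, since $\V$ contains a $1$-complemented line. Thus all nonzero Banach spaces have the same extension sets.

The proof rests on Bourgain's embedding theorem \cite{Bou}, which recovers the distances between $n$ points of $\V$ from real-valued $1$-Lipschitz functions, at a loss of $\log n$. We show that the real-valued extension inequality can be localized to a group of Whitney balls of $Z\setminus\overline\Omega$, with an error of size $2^{-m}$, by looking at $O(m)$ larger scales. Each group contains $e^{O(m)}$ balls, so Bourgain's theorem loses a factor $O(m)$. The other losses are also polynomial in $m$, and the error can therefore be absorbed.

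\subsection{Self-improvement and Poincar\'e inequalities}
One step of the proof has a consequence for real-valued functions.

\begin{theorem}\label{thm:open}
In the setting of Theorem~\ref{thm:main}, there is $\varepsilon_0=\varepsilon_0(p,c_\mu,C_P,\lambda_P,K)>0$ such that $\Omega$ is a $W^{1,q}$-extension set whenever $p\le q\le p+\varepsilon_0$. If $\Omega$ is closed, the same holds whenever $|q-p|\le\varepsilon_0$.
\end{theorem}

For domains in $\R^n$ and $p\ge n$, Koskela \cite{K98} proved extendability for all $q>p$. For bounded simply connected planar domains, the admissible exponents in $(1,\infty)$ form an open interval; see \cite{KRZ}, which builds on \cite{K98,Sh}. The last assertion of Theorem~\ref{thm:open} fails for general domains, because there are compact null sets that are removable for $W^{1,p}$ but for no smaller exponent \cite{K99}.

Our next result carries \cite[Theorem~1.11]{GIZ} from Euclidean domains to measurable subsets of Ahlfors regular spaces. Both generalizations were asked for in \cite{GIZ}, and the problem is recorded as open in \cite[Section~1.2]{GR}.

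\begin{theorem}\label{thm:poincare}
In the setting of Theorem~\ref{thm:main}, suppose that $C_0^{-1}r^Q\le\mu(B(x,r))\le C_0r^Q$ for all $x\in Z$ and $0<r\le1$, where $1\le Q\le p$. Then $\Omega$ supports a weak $(1,p)$-Poincar\'e inequality up to some scale.
\end{theorem}

\subsection{The role of the ambient space}
By \cite[Theorem~1.6]{GIZ}, in any metric measure space the equality $W^{1,p}=M^{1,p}$ for $c_0$-valued functions implies the same equality for all targets. Theorem~\ref{thm:main} suggests that $c_0$ might be replaced by $\R$ there. This is false, even for doubling spaces.

\begin{theorem}\label{thm:example}
For every $1<p<\infty$ there is a compact metric space $X$ with a doubling measure such that $W^{1,p}(X)=M^{1,p}(X)$, but $W^{1,p}(X;c_0)\ne M^{1,p}(X;c_0)$.
\end{theorem}

Our arguments use $p>1$ throughout, and we do not settle the analogue of Question~\ref{q} for $p=1$.

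The paper is organized as follows. Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:density} treats measure density, and Section~\ref{sec:improve} contains the proof of Theorem~\ref{thm:open}. We localize the real-valued extension inequality in Section~\ref{sec:local} and prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. Theorems~\ref{thm:poincare} and~\ref{thm:example} are proved in Sections~\ref{sec:poincare} and~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:poincare}, $Z$, $\Omega\neq\emptyset$ and $K$ are as in Theorem~\ref{thm:main}. We call $p,c_\mu,C_P,\lambda_P,K$ the \emph{data}. The letter $C$ denotes a positive constant that depends only on the data, unless other parameters are indicated. Balls are open and come with a center and a radius. We often omit $d\mu$, and $\|\cdot\|_q$ is the $L^q$-norm.

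\subsection{Maximal functions}
With $s=\log_2c_\mu$, the doubling condition gives
\begin{equation}\label{eq:doubling}
 \mu(B(y,R))\le C(R/r)^s\mu(B(x,r))\qquad\text{for } x\in B(y,R),\ 0<r\le R.
\end{equation}
We write $\M$ for the centered maximal operator of $Z$ and $\M_R$ for its restriction to radii less than $R$. Functions on $\Omega$ are extended by zero when they are inserted in $\M$ or integrated over subsets of $Z$. The operator $\M$ is of weak type $(1,1)$, and by interpolation
\begin{equation}\label{eq:max}
 \int_Z(\M f)^t\le\frac{C}{t-1}\int_Z|f|^t\qquad\text{for }1<t\le p.
\end{equation}

\subsection{Sobolev spaces}
We refer to \cite{BB,HKST} for background. A map $u\in L^p(\Omega;\V)$ belongs to $W^{1,p}(\Omega;\V)$ if it has a representative with an upper gradient $\rho\in L^p(\Omega)$, that is, $|u(\gamma(a))-u(\gamma(b))|\le\int_\gamma\rho\,ds$ for all rectifiable paths $\gamma\colon[a,b]\to\Omega$. The norm is $\|u\|_p+\|\rho_u\|_p$, where $\rho_u$ is the minimal $p$-weak upper gradient. It is computed in $\Omega$ for functions on $\Omega$, and in $Z$ for functions on $Z$. We freely use the Leibniz rule, the bound $\rho_{f\circ u}\le\rho_u$ for $1$-Lipschitz $f$, and \emph{locality}: $\rho_u=\rho_v$ almost everywhere on any measurable set where $u-v$ is constant.

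For an arbitrary measurable $\Omega$, the points that have a relative neighborhood of measure zero form a relatively open null set. The nonconstant rectifiable paths meeting this set have modulus zero, so removing it does not change the Sobolev spaces. This justifies the convention made in the introduction.

A measurable $g\ge0$ is a \emph{Haj\l asz gradient} of $u$ if $|u(x)-u(y)|\le d(x,y)(g(x)+g(y))$ for all $x,y$ outside a null set. The space $M^{1,p}$ is defined by the norm $\|u\|_p+\inf_g\|g\|_p$. In every metric measure space, and for every target and exponent, $M^{1,p}\subset W^{1,p}$ and $\rho_u\le4g$ \cite[Lemma~3.10]{GIZ}.

By the theorem of Keith and Zhong \cite{KZ}, $Z$ is a $p_0$-PI space for some $p_0\in(1,p)$, quantitatively. By \cite[Theorems~3.2 and~5.1]{HK}, there are then $\lambda\ge1$ and $\kappa>1$, depending only on the data, such that every $w\in W^{1,p}(Z)$ satisfies
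\begin{equation}\label{eq:pointwise}
 |w(x)-w(y)|\le Cd(x,y)\Big(\big(\M_{\lambda d(x,y)}\rho_w^{p_0}(x)\big)^{1/p_0}+\big(\M_{\lambda d(x,y)}\rho_w^{p_0}(y)\big)^{1/p_0}\Big)
\end{equation}
for $x,y$ outside a null set, and
\begin{equation}\label{eq:SP}
 \Big(\fint_B|w-w_B|^{\kappa p}\Big)^{1/\kappa}\le\frac{Cr^p}{\mu(B)}\int_Z\rho_w^p
\end{equation}
for every ball $B$ of radius $r$. In particular, $\|w\|_{M^{1,p}(Z)}\le C\|w\|_{W^{1,p}(Z)}$.

The real-valued case of the next theorem is due to \cite{HKT}.

\begin{theorem}[{\cite[Theorem~1.4]{GIZ}}]\label{thm:Mext}
Suppose that $\mu(\Omega\cap B(x,r))\ge c_\Omega\,\mu(B(x,r))$ for some $c_\Omega>0$ and all $x\in\Omega$, $0<r\le1$. Let $1\le q<\infty$. Then there are linear extension operators $E_\V\colon M^{1,q}(\Omega;\V)\to M^{1,q}(Z;\V)$, one for each Banach space $\V$, that have norm at most $C(c_\mu,c_\Omega,q)$ and commute with bounded linear maps between the targets.
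\end{theorem}

\subsection{Bourgain's embedding theorem}
We use the following form of the main result of \cite{Bou}; see \cite[Section~15.7]{Mat}.

\begin{theorem}\label{thm:bourgain}
Let $S\subset\V$ have at most $n$ points, $n\ge2$. There is a random $1$-Lipschitz function $f\colon\V\to\R$ with $f(0)=0$, defined on a finite probability space, such that
\[
 |v-v'|\le C\log n\cdot\E|f(v)-f(v')|\qquad\text{for all }v,v'\in S.
\]
Here $C$ is an absolute constant.
\end{theorem}

Indeed, the functions in Bourgain's construction are distances to random subsets of $S$. They are $1$-Lipschitz on all of $\V$, and we subtract their values at the origin.

\section{Measure density}\label{sec:density}

Let $F=\overline\Omega$. Results of the following type are known: see \cite{HKT} for domains in Ahlfors regular spaces, \cite{AYY} for Haj\l asz--Sobolev extension domains, and \cite{CKLR} together with the discussion in \cite[Section~1.2]{GR}. We include a proof in the generality we need, using the test functions of \cite{HKT}.

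\begin{proposition}\label{prop:density}
We have $\mu(B(x,r))\le C\mu(\Omega\cap B(x,r))$ for all $x\in F$ and $0<r\le1$. Consequently, $\mu(F\setminus\Omega)=0$.
\end{proposition}

\begin{proof}
Write $\nu(A)=\mu(\Omega\cap A)$. We claim that there is $\theta>0$, depending only on the data, such that for $B=B(y,r)$ with $y\in F$ and $r\le1$,
\begin{equation}\label{eq:claim}
 \nu(B\setminus\tfrac14B)\ge\nu(\tfrac14B)\quad\Longrightarrow\quad\nu(B)\ge\theta\mu(B).
\end{equation}
For $j\ge0$, let $t_j=(1+2^{-j})r/8$ and $b_j=\nu(B(y,t_j))/\mu(B)$. Take a $2^{j+4}r^{-1}$-Lipschitz cutoff function that equals $1$ on $B(y,t_{j+1})$ and $0$ outside $B(y,t_j)$. Its restriction to $\Omega$ has an extension $w$ with $\int_Z\rho_w^p\le C2^{jp}r^{-p}b_j\mu(B)$. By the hypothesis in \eqref{eq:claim}, $w$ takes each of the values $0$ and $1$ on a subset of $B$ of measure at least $b_{j+1}\mu(B)$. Hence \eqref{eq:SP} gives $b_{j+1}\le(C2^{jp}b_j)^\kappa$. As $\kappa>1$, this forces $b_j\to0$ if $b_0$ is smaller than some $\theta>0$. But $b_j\ge\nu(\frac18B)/\mu(B)>0$, so $b_0\ge\theta$ and \eqref{eq:claim} follows.

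Now fix $x\in F$ and $r\le1$. Suppose first that there is $y\in F$ with $r/4\le d(x,y)\le3r/8$. The balls $B(x,r/8)$ and $B(y,r/8)$ are disjoint and lie in $B(x,r/2)\cap B(y,r/2)$. Thus \eqref{eq:claim} applies to $B(x,r/2)$ or to $B(y,r/2)$. Both are contained in $B(x,r)$, and we conclude by doubling.

If there is no such $y$, the characteristic function of $A=\Omega\cap B(x,r/4)$ is Lipschitz on $\Omega$, with zero minimal weak upper gradient. It has an extension $w$ of norm at most $K\mu(A)^{1/p}$. Put $B=B(x,1)$ and $b=\mu(A)/\mu(B)>0$. By \eqref{eq:SP},
\[
 b^{1/\kappa}\le\Big(\fint_B|w|^{\kappa p}\Big)^{1/\kappa}\le\frac{C}{\mu(B)}\|w\|_{W^{1,p}(Z)}^p\le Cb.
\]
So $b\ge1/C$, which is enough. The last assertion follows from the Lebesgue differentiation theorem.
\end{proof}

Let $u\colon\Omega\to\V$ be integrable on bounded sets. For a ball $B$ of radius $r$ that meets $\Omega$, and for $x\in\Omega$, define
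\[
 a(u,B)=\frac1r\fint_{\Omega\cap B}\fint_{\Omega\cap B}|u(y)-u(z)|\,d\mu(y)\,d\mu(z),\qquad
 H_u(x)=|u(x)|+\sup_{0<r<1}a(u,B(x,r)).
\]
Both quantities are subadditive in $u$. Proposition~\ref{prop:density} has two standard consequences:
\begin{gather}
 CH_u\text{ is a Haj\l asz gradient of }u,\label{eq:H1}\\
 H_u\le|u|+C\M g\quad\text{for every Haj\l asz gradient $g$ of $u$}.\label{eq:H2}
\end{gather}
For nearby points, \eqref{eq:H1} is the usual telescoping estimate \cite[Proposition~3.17]{GIZ}, and for distant points one uses the term $|u|$. Inequality \eqref{eq:H2} follows by integrating the inequality that defines $g$.

For real-valued $u\in W^{1,p}(\Omega)$, put $G_u=|u|+\rho_u$. Applying \eqref{eq:pointwise} to an extension of $u$, and then \eqref{eq:H2} and \eqref{eq:H1}, we obtain
\begin{equation}\label{eq:scalar}
 \|H_u\|_p\le C\|G_u\|_p\qquad\text{and}\qquad G_u\le CH_u\ \text{ almost everywhere}.
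\end{equation}

\section{Self-improvement of the extension property}\label{sec:improve}

The next proof uses Lipschitz truncation, as in the work of Lewis \cite{Lew} and Keith and Zhong \cite{KZ}, and an integration over levels as in Gehring's lemma \cite{Geh}.

\begin{proposition}\label{prop:improve}
There is $0<\varepsilon_0\le(p-p_0)/2$, depending only on the data, such that
\[
 \|H_u\|_q\le C\|G_u\|_q
\]
whenever $|q-p|\le\varepsilon_0$ and $u\in W^{1,p}(\Omega)$ has bounded support.
\end{proposition}

\begin{proof}
Write $H=H_u$ and $G=G_u$. The function $H$ lies in $L^p(\Omega)$ and has bounded support. Let $t>0$. By \eqref{eq:H1} and McShane's theorem, there is a $Ct$-Lipschitz function $v$ on $\Omega$ with $|v|\le t$ and $v=u$ almost everywhere on $\{H\le t\}$. Put $w=u-v$. Then $v,w\in W^{1,p}(\Omega)$, and by locality
\begin{equation}\label{eq:trunc1}
 G_v\le G\chi_{\{H\le t\}}+Ct\chi_{\{H>t\}},\qquad G_w\le(G+Ct)\chi_{\{H>t\}}.
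\end{equation}
Outside a null set, $w$ vanishes on $\{H\le t\}$, and $|w(x)-w(y)|\le Cd(x,y)H(x)$ whenever $H(x)\ge\max\{t,H(y)\}$. Thus $CH\chi_{\{H>t\}}$ is a Haj\l asz gradient of $w$. It also dominates $|w|$, so \eqref{eq:H2} gives
\begin{equation}\label{eq:trunc2}
 H_v\le Ct,\qquad H_w\le C\M(H\chi_{\{H>t\}}).
\end{equation}

Suppose that $q=p-\varepsilon$ with $0<\varepsilon\le(p-p_0)/2$. We have $\min\{H,t\}^p\le CH_v^p+Ct^{p-p_0}H_w^{p_0}$. Applying \eqref{eq:scalar} to $v$, and using \eqref{eq:trunc1}, \eqref{eq:trunc2} and \eqref{eq:max}, we get
\[
 \int_{\{H\le t\}}H^p\le C\int_{\{H\le t\}}G^p+Ct^{p-p_0}\int_{\{H>t\}}H^{p_0}.
\]
Multiply by $\varepsilon t^{-1-\varepsilon}$ and integrate over $t>0$. Since $G\le CH$, this yields
\[
 \int H^q\le C\int_{\{H>0\}}G^pH^{-\varepsilon}+\frac{C\varepsilon}{q-p_0}\int H^q\le C\int G^q+C\varepsilon\int H^q.
\]
The last integral is finite, and we absorb it if $\varepsilon$ is small.

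Suppose next that $q=p+\varepsilon$. By \eqref{eq:trunc2}, $H\le H_w+Ct$. Applying \eqref{eq:scalar} to $w$, we get
\[
 \int_{\{H>t\}}H^p\le C\int_{\{H>t\}}(G^p+t^p).
\]
Multiply by $\varepsilon t^{\varepsilon-1}$ and integrate over $0<t<T$. With $\widetilde H=\min\{H,T\}\in L^q(\Omega)$, we obtain
\[
 \int\widetilde H^q\le C\int G^p\widetilde H^\varepsilon+C\varepsilon\int\widetilde H^q .
\]
For small $\varepsilon$, absorption and H\"older's inequality give $\|\widetilde H\|_q\le C\|G\|_q$. Now let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $u\in W^{1,q}(\Omega)$. It is enough to find boundedly supported $u_k\in W^{1,p}(\Omega)$ with $u_k\to u$ in $L^q(\Omega)$ and $\limsup_k\|G_{u_k}\|_q\le C\|u\|_{W^{1,q}(\Omega)}$. Indeed, along a subsequence we then have $H_u\le\liminf_kH_{u_k}$ almost everywhere. Proposition~\ref{prop:improve}, Fatou's lemma and \eqref{eq:H1} give $\|u\|_{M^{1,q}(\Omega)}\le C\|u\|_{W^{1,q}(\Omega)}$, and Theorem~\ref{thm:Mext} provides the extension.

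If $q\ge p$, multiply $u$ by $1$-Lipschitz cutoff functions that equal $1$ on larger and larger balls. The products belong to $W^{1,p}(\Omega)$ and satisfy the required bound, because $q$-weak upper gradients are $p$-weak upper gradients.

If $\Omega$ is closed, it is complete and separable. By \cite[Theorem~1.1]{EB}, there are boundedly supported Lipschitz functions $u_k\to u$ in $L^q(\Omega)$ whose asymptotic Lipschitz constants converge in $L^q(\Omega)$ to the minimal $q$-weak upper gradient of $u$. These Lipschitz constants dominate $\rho_{u_k}$, so the $u_k$ are as required.
\end{proof}

\section{Localization of the extension inequality}\label{sec:local}

In this section and the next, $q\in[p-\varepsilon_0,p]$. No constant will depend on $q$.

\subsection{The Whitney energy}
Fix a Whitney covering of $Z\setminus F$ as in \cite[Section~5.3]{GIZ}. It consists of balls $B_i=B(z_i,r_i)$ with $r_i=\dist(z_i,F)/10$, whose union is $Z\setminus F$, such that the balls $\frac15B_i$ are disjoint and $\sum_i\chi_{5B_i}\le C$. If $F=Z$, the family is empty. Let $I=\{i:r_i\le1\}$. For $u\in W^{1,p}(\Omega;\V)$, define
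\[
 a_i(u)=a(u,20B_i)\quad(i\in I),\qquad h_u=\rho_u\chi_\Omega+\sum_{i\in I}a_i(u)\chi_{B_i}.
\]
Note that $h_{f\circ u}\le h_u$ if $f$ is $1$-Lipschitz. By Proposition~\ref{prop:density}, $\mu(20B_i)\le C\mu(\Omega\cap20B_i)$ for $i\in I$. So \eqref{eq:H1} gives $a_i(u)\le C\fint_{20B_i}H_u\le C\inf_{B_i}\M H_u$, and therefore
\begin{equation}\label{eq:aH}
 \sum_{i\in I}\mu(B_i)a_i(u)^q\le C\|H_u\|_q^q.
\end{equation}
Let $\ell^\infty_N$ denote $\R^N$ with the maximum norm. If $u\in W^{1,p}(\Omega;\ell^\infty_N)$, then $H_u$ and $h_u$ belong to $L^p$, by \eqref{eq:aH} and by \eqref{eq:scalar} applied to each coordinate. Our task is to bound their norms independently of $N$.

\begin{lemma}\label{lem:whitney}
Let $u\in W^{1,p}(\Omega;\ell^\infty_N)$. For all $x,y\in\Omega$ outside a null set with $d(x,y)<1/\lambda$,
\begin{equation}\label{eq:hpoint}
 |u(x)-u(y)|\le Cd(x,y)\Big(\big(\M_{\lambda d(x,y)}h_u^{p_0}(x)\big)^{1/p_0}+\big(\M_{\lambda d(x,y)}h_u^{p_0}(y)\big)^{1/p_0}\Big).
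\end{equation}
In particular, $\|H_u\|_p\le C(\|u\|_p+\|h_u\|_p)$. The constants do not depend on $N$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:hpoint} shows that $C(|u|+(\M h_u^{p_0})^{1/p_0})$ is a Haj\l asz gradient of $u$, so it implies the norm estimate by \eqref{eq:H2}. Since the coordinate projections are $1$-Lipschitz, it suffices to prove \eqref{eq:hpoint} for $N=1$.

Let $\phi_j$ be the partition of unity of the Whitney covering, so that $\phi_j$ is $C/r_j$-Lipschitz and vanishes outside $2B_j$. Let $B_j^*$ be the ball of radius $r_j$ centered at a point of $F$ nearest to $z_j$. As $u\in M^{1,p}(\Omega)$, the function equal to $u$ on $\Omega$ and to $\sum_j\phi_ju_{\Omega\cap B_j^*}$ off $F$ belongs to $M^{1,p}(\{\dist(\cdot,F)<8\})$; see \cite[proof of Theorem~6]{HKT} or \cite[Corollary~5.8]{GIZ}. After multiplication by a cutoff function, we get $w\in W^{1,p}(Z)$ that agrees with it on $U=\{\dist(\cdot,F)<1\}$. By \eqref{eq:pointwise}, it is enough to show that $\rho_w\le Ch_u$ almost everywhere in $U$.

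Suppose that $B_i$ meets $U$; then $r_i<1/9$. If $2B_j$ meets $B_i$, then $\frac34r_i\le r_j\le\frac{11}8r_i$ and $B_j^*\subset20B_i$. Hence $|u_{\Omega\cap B_j^*}-u_{\Omega\cap B_i^*}|\le Cr_ia_i(u)$. There are at most $C$ such $j$, so $w$ is $Ca_i(u)$-Lipschitz on $B_i\cap U$.

Since $\mu(F\setminus\Omega)=0$, it remains to prove that $\rho_w\le K\rho_u$ almost everywhere in $\Omega$. This needs an argument because $\Omega$ need not be open. Let $A\subset\Omega$ be compact, let $O\supset A$ be bounded and open, and let $\phi$ be Lipschitz with $\chi_A\le\phi\le\chi_O$. For $\delta>0$, the function $\phi\cdot\dist(u,\delta\mathbb Z)$ on $\Omega$ has an extension $v\in W^{1,p}(Z)$ with
\[
 \|\rho_v\|_p\le K\|\rho_u\|_{L^p(\Omega\cap O)}+C(\phi,O)\delta.
\]
Up to a null set, $A$ is a countable union of measurable sets on which $v-w$ or $v+w$ is constant. By locality, $\rho_v=\rho_w$ almost everywhere in $A$. Letting $\delta\to0$ and then shrinking $O$ to $A$, we get $\|\rho_w\|_{L^p(A)}\le K\|\rho_u\|_{L^p(A)}$. The claim follows from the inner regularity of $\mu$.
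\end{proof}

\subsection{Small Whitney balls inside a ball}
Put $\sigma=4+8\lambda$ and $R_0=1/(8\lambda)$.

\begin{lemma}\label{lem:local}
For every $0<\tau<1$ there is $\eta\in(0,1)$, depending only on $\tau$ and the data, such that for every ball $B\subset Z$ of radius $R\le R_0$ and every $u\in W^{1,p}(\Omega)$,
\[
 \sum_{z_i\in B,\ r_i\le\eta R}\mu(B_i)a_i(u)^q\le C\int_{\Omega\cap\sigma B}\rho_u^q+C\tau\int_{\sigma B}h_u^q.
\]
The constant $C$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
We replace $u$ by three functions of small amplitude that detect its oscillation on small balls. Such functions can be cut off at little cost.

By Lemma~\ref{lem:whitney}, $g=C(\M(h_u^{p_0}\chi_{\sigma B}))^{1/p_0}$ is a Haj\l asz gradient of $u$ on $\Omega\cap4B$. Since $q\ge(p+p_0)/2$, we have $\int_Zg^q\le C\int_{\sigma B}h_u^q<\infty$. We will choose $\eta\le1/20$, so that $20B_i\subset2B$ for all $i$ in the sum. In particular, there is nothing to prove if $g=0$. Multiplying $u$ by a constant, we may thus assume that $\int_Zg^q=\mu(B)$.

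By Proposition~\ref{prop:density} and \eqref{eq:doubling}, there is an integer $k_0\ge0$, depending only on $\tau$ and the data, such that
\begin{equation}\label{eq:k0}
 \mu(\Omega\cap B(x,\tau R))>2^{-k_0}\mu(B)\qquad\text{for all }x\in\Omega\cap3B.
\end{equation}
Let $k_1=k_0+\lceil2/\tau\rceil$ and $O_t=\{x\in\Omega\cap4B:g(x)>t\}$. Since $\sum_k2^{kq}\mu(O_{2^k})\le2\mu(B)$, there is $t=2^k$ with $k_0\le k\le k_1$ and
\begin{equation}\label{eq:level}
 t^q\mu(O_t)\le\tau\mu(B).
\end{equation}
Let $v$ be a $2t$-Lipschitz function on $\Omega$ that equals $u$ almost everywhere on $(\Omega\cap4B)\setminus O_t$. By \eqref{eq:k0} and \eqref{eq:level}, this set meets $B(x,\tau R)$ in positive measure for each $x\in\Omega\cap3B$. Comparing with a typical point of the intersection, we get $|u(x)-v(x)|\le\tau R(g(x)+3t)$ for almost every $x\in O_t\cap3B$. Hence, almost everywhere on $\Omega\cap3B$,
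\[
 |u-v|\le4\tau Rg\qquad\text{and}\qquad\rho_v\le\rho_u+2t\chi_{O_t}.
\]

Let $\phi$ be $1/R$-Lipschitz with $\chi_{2B}\le\phi\le\chi_{3B}$, and define on $\Omega$
\[
 w_0=\phi\,(u-v),\qquad w_1=\tau R\,\phi\cos\frac{v}{\tau R},\qquad w_2=\tau R\,\phi\sin\frac{v}{\tau R}.
\]
These are boundedly supported elements of $W^{1,p}(\Omega)$ with
\[
 G_{w_j}\le C(\rho_u+t\chi_{O_t}+\tau g+\tau)\chi_{3B}.
\]
By \eqref{eq:aH}, Proposition~\ref{prop:improve} and \eqref{eq:level},
\begin{equation}\label{eq:wj}
 \sum_{i\in I}\mu(B_i)a_i(w_j)^q\le C\int_{\Omega\cap3B}\rho_u^q+C\tau\mu(B),\qquad j=0,1,2.
\end{equation}

Set $\eta=2^{-k_1}\tau/80$. If $z_i\in B$ and $r_i\le\eta R$, then $\phi=1$ on $20B_i$, and the oscillation of $v$ on $\Omega\cap20B_i$ is at most $80tr_i\le\tau R$. Since $|\alpha-\beta|\le2|\cos\alpha-\cos\beta|+2|\sin\alpha-\sin\beta|$ when $|\alpha-\beta|\le1$, we obtain
\[
 a_i(u)\le a_i(w_0)+2a_i(w_1)+2a_i(w_2).
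\]
The lemma follows from \eqref{eq:wj} and $\mu(B)=\int_Zg^q\le C\int_{\sigma B}h_u^q$.
\end{proof}

\subsection{An exponentially small error}
We now iterate Lemma~\ref{lem:local}. The balls $D_l$ below are dilates of Whitney balls by a factor that is only linear in $m$. This is what keeps the losses in Section~\ref{sec:main} polynomial.

\begin{proposition}\label{prop:local}
There is $\Lambda\ge20$, depending only on the data, with the following property. Let $m\ge1$ be an integer, and let $A\subset I$ satisfy $r_i\le R_0\Lambda^{-m}$ for all $i\in A$. Put $D_l=3m\Lambda B_l$ and
\[
 J(A)=\{l\in I:\ z_i\in D_l\text{ and }r_i\le r_l\le\Lambda^mr_i\text{ for some }i\in A\}.
\]
Then every $u\in W^{1,p}(\Omega)$ satisfies
\[
 \sum_{i\in A}\mu(B_i)a_i(u)^q\le C\sum_{l\in J(A)}\int_{D_l}\big(\rho_u^q\chi_\Omega+2^{-m}h_u^q\big).
\]
\end{proposition}

\begin{proof}
Let $\tau$ be a small number to be chosen, take $\eta$ from Lemma~\ref{lem:local}, and put $\Lambda=3\sigma/\eta\ge20$. For a nonempty set $P\subset I$, write
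\[
 S(P)=\sum_{i\in P}\mu(B_i)a_i(u)^q,\qquad U(P)=\bigcup_{i\in P}\Lambda B_i,\qquad P^+=\{j\in I:B_j\cap U(P)\ne\emptyset\}.
\]
We first show that, if $\Lambda r_i\le R_0$ for all $i\in P$, then
\begin{equation}\label{eq:step}
 S(P)\le C\int_{\Omega\cap U(P)}\rho_u^q+\tfrac12S(P^+).
\end{equation}

The function $R(x)=\sup_{i\in P}(\Lambda r_i-d(x,z_i))_+$ is $1$-Lipschitz, bounded by $R_0$, and positive exactly on $U(P)$. By the $5r$-covering lemma, among the balls $B(z_i,R(z_i)/(2\sigma))$, $i\in P$, there is a family $\mathcal B$ that covers $\{z_i:i\in P\}$ and for which the balls $\frac15B$, $B\in\mathcal B$, are disjoint. If $B\in\mathcal B$ has radius $r_B$, then $\sigma r_B<R<3\sigma r_B$ on $\sigma B$. So the balls $\sigma B$ lie in $U(P)$, and two of them that meet have comparable radii. By doubling, their overlap is bounded by a constant independent of $\tau$.

If $i\in P$ and $z_i\in B\in\mathcal B$, then $\Lambda r_i\le R(z_i)<3\sigma r_B$, that is, $r_i<\eta r_B$. Summing Lemma~\ref{lem:local} over $\mathcal B$, we get
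\[
 S(P)\le C\int_{\Omega\cap U(P)}\rho_u^q+C\tau\int_{U(P)}h_u^q\le C\int_{\Omega\cap U(P)}\rho_u^q+C\tau S(P^+),
\]
with $C$ independent of $\tau$. Fixing $\tau$ so that $C\tau\le1/2$ proves \eqref{eq:step}.

If $B_j$ meets $\Lambda B_i$, comparing distances to $F$ gives $9r_j\le(\Lambda+10)r_i$, and hence $r_j\le\Lambda r_i$. Define increasing sets by $A_0=A$ and $A_{k+1}=A_k^+$. Then \eqref{eq:step} applies to $A_0,\dots,A_{m-1}$, and
\[
 S(A)\le C\int_{\Omega\cap U(A_m)}\rho_u^q+2^{-m}S(A_m)\le C\int_{U(A_m)}\big(\rho_u^q\chi_\Omega+2^{-m}h_u^q\big).
\]

It remains to check that $U(A_m)\subset\bigcup_{l\in J(A)}D_l$. Each $j\in A_m$ is the end of a chain $i_0,\dots,i_m=j$ with $i_0\in A$ and $B_{i_{k+1}}\cap\Lambda B_{i_k}\ne\emptyset$. Let $l$ be a member of the chain with the largest radius. Then $r_{i_0}\le r_l\le\Lambda^mr_{i_0}$, and consecutive centers are less than $2\Lambda r_l$ apart. Thus $D_l$ contains $z_{i_0}$ and $\Lambda B_j$, and in particular $l\in J(A)$.
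\end{proof}

\section{Banach-valued extension sets}\label{sec:main}

\begin{proposition}\label{prop:finite}
Every $u\in W^{1,p}(\Omega;\ell^\infty_N)$ satisfies $\|H_u\|_p\le C\|u\|_{W^{1,p}(\Omega;\ell^\infty_N)}$, with $C$ independent of $N$.
\end{proposition}

\begin{proof}
Let $m$ be a large integer, to be fixed at the end; the constants $C$ do not depend on it. Define $q$ by $p/q=1+1/m$, and assume that $m$ is so large that $q\ge p-\varepsilon_0$. We use the notation of Proposition~\ref{prop:local} and set
\[
 \Phi=\rho_u\chi_\Omega+2^{-m/p}(h_u+H_u),\qquad I_m=\{i\in I:r_i\le R_0\Lambda^{-m}\},\qquad L=3m\Lambda^{m+1}.
\]

\emph{Step 1: grouping the Whitney balls.}
For each $r\in2^{\mathbb Z}$, choose a maximal $Lr$-separated subset of $Z$. Give each $i\in I_m$ a label $(r,z)$, where $r/2<r_i\le r$ and $z$ is a point of the corresponding set with $d(z_i,z)\le Lr$. The indices with a given label form a \emph{cluster}.

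Let $A$ be the cluster with label $(r,z)$. Then $A\subset J(A)$, and each $l\in J(A)$ satisfies
\begin{equation}\label{eq:J}
 r/2<r_l\le\Lambda^mr\qquad\text{and}\qquad D_l\subset B(z,3Lr).
\end{equation}
The balls $\frac15B_l$ are disjoint and $L\le e^{Cm}$. Hence \eqref{eq:doubling} gives
\begin{equation}\label{eq:size}
 \#J(A)\le e^{Cm}\qquad\text{and}\qquad\sum_{l\in J(A)}\mu(D_l)\le e^{Cm}\min_{i\in A}\mu(B_i).
\end{equation}
For a given $l$, \eqref{eq:J} allows at most $Cm$ values of $r$, and at most $C$ points $z$ for each $r$. Thus
\begin{equation}\label{eq:mult}
 \text{each $l\in I$ belongs to $J(A)$ for at most $Cm$ clusters $A$.}
\end{equation}

\emph{Step 2: reduction to real-valued functions.}
Fix a cluster $A$. For $i\in A$, partition $\Omega\cap20B_i$ into at most $e^{Cm}$ measurable sets of diameter at most $2^{-m}r_i$, and ignore those of measure zero. Let $u_i$ be the function that equals the mean of $u$ on each piece. By \eqref{eq:H1},
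\begin{equation}\label{eq:discrete}
 \frac1{r_i}\fint_{\Omega\cap20B_i}|u-u_i|\le Ce_i,\qquad\text{where }e_i=2^{-m}\fint_{20B_i}H_u.
\end{equation}
By \eqref{eq:size}, the functions $u_i$, $i\in A$, take at most $e^{Cm}$ values altogether. Apply Theorem~\ref{thm:bourgain} to the set of these values. The resulting random function $f$ satisfies $a_i(u_i)\le Cm\,\E\,a_i(f\circ u_i)$ for all $i\in A$. By \eqref{eq:discrete}, both $|a_i(u)-a_i(u_i)|$ and $|a_i(f\circ u)-a_i(f\circ u_i)|$ are at most $Ce_i$. Jensen's inequality now gives
\[
 a_i(u)^q\le Cm^q\big(\E[a_i(f\circ u)^q]+e_i^q\big),\qquad i\in A.
\]

We multiply by $\mu(B_i)$, sum over $A$, and apply Proposition~\ref{prop:local} to each $f\circ u\in W^{1,p}(\Omega)$. We have $\rho_{f\circ u}\le\rho_u$, $h_{f\circ u}\le h_u$ and $\mu(B_i)e_i^q\le2^{-m}\int_{D_i}H_u^q$. Since $2^{-m}\le2^{-mq/p}$, it follows that
\begin{equation}\label{eq:clusterq}
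 \sum_{i\in A}\mu(B_i)a_i(u)^q\le Cm^q\sum_{l\in J(A)}\mu(D_l)\Phi_l^q,\qquad\text{where }\Phi_l=\Big(\fint_{D_l}\Phi^q\Big)^{1/q}.
\end{equation}

\emph{Step 3: return to the exponent $p$.}
Because $p/q=1+1/m$, we have
\[
 \sum_{i\in A}\mu(B_i)a_i(u)^p\le\Big(\min_{i\in A}\mu(B_i)\Big)^{-1/m}\Big(\sum_{i\in A}\mu(B_i)a_i(u)^q\Big)^{p/q},
\]
and H\"older's inequality gives
\[
 \Big(\sum_{l\in J(A)}\mu(D_l)\Phi_l^q\Big)^{p/q}\le\Big(\sum_{l\in J(A)}\mu(D_l)\Big)^{1/m}\sum_{l\in J(A)}\mu(D_l)\Phi_l^p.
\]
By \eqref{eq:size}, the product of the two prefactors is at most $(e^{Cm})^{1/m}=e^C$. So \eqref{eq:clusterq} implies
\begin{equation}\label{eq:clusterp}
 \sum_{i\in A}\mu(B_i)a_i(u)^p\le Cm^p\sum_{l\in J(A)}\mu(D_l)\Phi_l^p.
\end{equation}

\emph{Step 4: summation and absorption.}
By \eqref{eq:doubling}, $\mu(D_l)\le Cm^s\mu(B_l)$ and $\Phi_l^q\le C\inf_{B_l}\M(\Phi^q)$. We sum \eqref{eq:clusterp} over all clusters, using \eqref{eq:mult}, the bounded overlap of the balls $B_l$, and \eqref{eq:max} with $t=1+1/m$:
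\[
 \sum_{i\in I_m}\mu(B_i)a_i(u)^p\le Cm^{p+s+1}\int_Z\big(\M(\Phi^q)\big)^{p/q}\le Cm^{p+s+2}\int_Z\Phi^p.
\]
For $i\in I\setminus I_m$ we simply have $a_i(u)\le C\Lambda^m\inf_{B_i}\M|u|$, so these indices contribute at most $C\Lambda^{mp}\|u\|_p^p$. Recalling the definitions of $h_u$ and $\Phi$, and bounding $\|H_u\|_p$ by Lemma~\ref{lem:whitney}, we arrive at
\[
 \|h_u\|_p^p\le C(m)\|u\|_{W^{1,p}(\Omega;\ell^\infty_N)}^p+Cm^{p+s+2}2^{-m}\|h_u\|_p^p.
\]
Fix $m$, depending only on the data, so that the last coefficient is at most $1/2$. Since $\|h_u\|_p<\infty$, we get $\|h_u\|_p\le C\|u\|_{W^{1,p}(\Omega;\ell^\infty_N)}$. Lemma~\ref{lem:whitney} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\in W^{1,p}(\Omega;\V)$. Outside a null set, $u$ takes its values in a separable subspace $\V_0$. Choose $\xi_1,\xi_2,\dots$ in the unit ball of $\V^*$ with $|v|=\sup_k|\xi_k(v)|$ for $v\in\V_0$. The maps $u^N=(\xi_1\circ u,\dots,\xi_N\circ u)$ satisfy $\|u^N\|_{W^{1,p}(\Omega;\ell^\infty_N)}\le\|u\|_{W^{1,p}(\Omega;\V)}$. By monotone convergence, $H_{u^N}$ increases to $H_u$ almost everywhere. Proposition~\ref{prop:finite} and \eqref{eq:H1} therefore give
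\[
 \|u\|_{M^{1,p}(\Omega;\V)}\le C\|H_u\|_p\le C\|u\|_{W^{1,p}(\Omega;\V)}.
\]
Thus $W^{1,p}(\Omega;\V)=M^{1,p}(\Omega;\V)$. By Proposition~\ref{prop:density}, Theorem~\ref{thm:Mext} applies to $\Omega$. Its operators $E_\V$, followed by the inclusion $M^{1,p}(Z;\V)\subset W^{1,p}(Z;\V)$, have all the stated properties.
\end{proof}

\section{Weak Poincar\'e inequalities}\label{sec:poincare}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
In this proof the constants may also depend on $C_0$ and $Q$, and all balls are centered in $\Omega$. Write $\med(u,B)$ for a median of $u$ over $\Omega\cap B$. We claim that there are $L\ge2$ and $r_*>0$ with the following property. If $B=B(x,r)$ with $r\le r_*$, if $B'\subset B$ has radius $r/2$, and if $u$ has an upper gradient $\rho\in L^p$ on $\Omega\cap2LB$, then
\begin{equation}\label{eq:median}
 |\med(u,B)-\med(u,B')|\le Cr\Big(\frac1{\mu(B)}\int_{\Omega\cap LB}\rho^p\Big)^{1/p}.
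\end{equation}

We may suppose that the two medians are $\alpha<\beta$. Assume that $2Lr\le1$, and put
\[
 \phi=\min\Big\{1,\frac{\log_+(Lr/d(x,\cdot))}{\log L}\Big\},\qquad v=\phi\min\Big\{1,\frac{(u-\alpha)_+}{\beta-\alpha}\Big\}.
\]
Extended by zero, $v$ belongs to $W^{1,p}(\Omega)$. By Proposition~\ref{prop:density}, it takes each of the values $0$ and $1$ on a subset of $\Omega\cap B$ of measure at least $\mu(B)/C$. Since $Q\le p$, summing over dyadic annuli gives $\int\rho_\phi^p\le C(\log L)^{1-p}r^{-p}\mu(B)$, and also $\mu(LB)\le CL^p\mu(B)$. Applying \eqref{eq:SP} to an extension of $v$, we find
\[
 1\le\frac{Cr^p}{\mu(B)}\|v\|_{W^{1,p}(\Omega)}^p\le\frac{Cr^p}{(\beta-\alpha)^p\mu(B)}\int_{\Omega\cap LB}\rho^p+C(\log L)^{1-p}+C(Lr)^p,
\]
with $C$ independent of $L$. Choose first $L$ and then $r_*$ so that each of the last two terms is at most $1/4$. This proves \eqref{eq:median}.

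Now let $B$ have radius $r\le r_*/2$, and let $u$ be integrable on $\Omega\cap5LB$ with an upper gradient $\rho\in L^p$. Let $y\in\Omega\cap B$ be a Lebesgue point of $u$. Apply \eqref{eq:median} to the pair $B\subset B(y,2r)$ and to consecutive balls $B(y,2^{1-k}r)$, $k\ge0$. The medians converge to $u(y)$, so
\[
 |u(y)-\med(u,B)|\le Cr\big(\M(\rho^p\chi_{\Omega\cap5LB})(y)\big)^{1/p}.
\]
As $p>1$, the weak type estimate implies $\fint_B(\M f)^{1/p}\le C(\|f\|_1/\mu(B))^{1/p}$. Integrating over $\Omega\cap B$, we conclude that
\[
 \fint_{\Omega\cap B}|u-u_{\Omega\cap B}|\le Cr\Big(\fint_{\Omega\cap5LB}\rho^p\Big)^{1/p}.
\]
Finally, $r\le C\diam(\Omega\cap B)$ by Proposition~\ref{prop:density} and Ahlfors regularity.
\end{proof}

\section{A doubling counterexample}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. We glue copies of a torus in the manner of Laakso \cite{Laa}, and then bring the copies close to each other at further points without joining them. The second operation is inspired by the shortcuts of Le Donne, Li and Rajala \cite{LLR}. Constants now depend only on $p$ and $n$.

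\subsection{The space}
Fix an integer $n>\max\{2,p\}$. Give $\T=\R^n/\mathbb Z^n$ and $\Sigma=\{-1,1\}^{\mathbb N}$ their uniform probability measures. For $k\ge1$, let $t_k=4^{-k^2}$ and define subsets of $\T$ by
\[
 W_k=\{x:x_1\in t_k(\mathbb Z+\tfrac12)\},\qquad P_k=t_k\big(\mathbb Z^n+(\tfrac14,0,\dots,0)\big).
\]
The sets $W_1,\dots,W_k,P_k$ are at mutual distances at least $t_k/4$, because their first coordinates lie in disjoint subsets of $(t_k/4)\mathbb Z$. The function
\[
 \delta_k(x)=\min\{\dist(x,W_k),\ \dist(x,P_k)+t_{k+1}\}
\]
is $1$-Lipschitz, is at most $t_k/2$, and vanishes exactly on $W_k$. Define
\[
 \pi\colon\T\times\Sigma\to\T\times c_0,\qquad\pi(x,\omega)=\big(x,(\omega_k\delta_k(x))_{k\ge1}\big).
\]
Let $X$ be the compact image of $\pi$, with the maximum of the two metrics and the image measure $\mu$. The map $\pi$ is injective outside the null set $\bigcup_kW_k\times\Sigma$, and we identify functions on $X$ with functions on $\T\times\Sigma$. Let $\omega^j$ denote $\omega$ with its $j$th sign reversed.

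Suppose that $t_{k+1}/8\le r<t_k/8$ and $d(\pi(x,\omega),\pi(x',\omega'))\le r$. If $\omega_j\ne\omega_j'$ for some $j\le k$, then $\delta_j(x)\le r$, and therefore
\begin{equation}\label{eq:flip}
 \dist(x,W_j)\le r,\qquad\text{or else}\qquad j=k\text{ and }\dist(x,P_k)\le r.
\end{equation}
Given $x$ and $r$, at most one $j\le k$ satisfies \eqref{eq:flip}. In the other direction, if $|x-x'|<r$ and $\omega_j=\omega_j'$ for $j\le k+1$, then the two points are at distance less than $r$, since $t_{k+2}<r$. So all balls of radius $r$ have measure comparable to $2^{-k}r^n$, and $\mu$ is doubling.

\subsection{A Sobolev map without a Haj\l asz gradient}
The formula
\[
 U(\pi(x,\omega))=(\omega_k\dist(x,W_k))_{k\ge1}
\]
defines a continuous map $U\colon X\to c_0$. Near a point with $x\in W_k$, its $k$th coordinate equals the coordinate $\omega_k\delta_k(x)$ of $X$. Near any other point, $\omega_k$ is constant. Hence each coordinate of $U$ is locally $1$-Lipschitz, the constant $1$ is an upper gradient of $U$, and $U\in W^{1,p}(X;c_0)$.

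Let $g$ be a Haj\l asz gradient of $U$. Comparing $(x,\omega)$ with $(x,\omega^k)$ and integrating in $\omega$, we get
\[
 2\int_\Sigma g(x,\omega)\,d\omega\ge\sup_k\frac{\dist(x,W_k)}{\delta_k(x)}\qquad\text{for almost every }x.
\]
The numbers $1/t_k$ are distinct integers. By Weyl's theorem \cite[Chapter~1, Theorem~4.1]{KN}, applied to each nontrivial character of $\T$, the sequence $x/t_k$ is equidistributed modulo $\mathbb Z^n$ for almost every $x$. For such $x$ we have $\dist(x,P_k)/t_k\to0$ along a subsequence, and then $\delta_k(x)/t_k\to0$ while $\dist(x,W_k)/t_k\to1/4$. The supremum is therefore infinite almost everywhere, and $U\notin M^{1,p}(X;c_0)$.

\subsection{Real-valued functions}
It remains to show that every $u\in W^{1,p}(X)$ belongs to $M^{1,p}(X)$. Fix a representative with an upper gradient $\rho\in L^p(X)$. Below, $\nabla$ and $\M$ act in the variable $x$. Each $\pi(\cdot,\omega)$ is an isometric embedding, so $u(\cdot,\omega)\in W^{1,p}(\T)$ and $|\nabla u|\le\rho$ for almost every $\omega$. The function $u(\cdot,\omega)-u(\cdot,\omega^j)$ vanishes on $W_j$ and is absolutely continuous on almost every line, so it has zero trace on $W_j$.

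Let $\E_k$ be the conditional expectation given $x,\omega_1,\dots,\omega_k$. For $j\le k$, the function $\E_ku(\cdot,\omega)-\E_ku(\cdot,\omega^j)$ also has zero trace on $W_j$. In particular,
\[
 v_k(\cdot,\omega):=(\E_ku-\E_{k-1}u)(\cdot,\omega)=\tfrac12\big(\E_ku(\cdot,\omega)-\E_ku(\cdot,\omega^k)\big)
\]
has zero trace on $W_k$.

\begin{lemma}\label{lem:hardy}
The function $\Gamma=\sup_k|v_k|/\delta_k$ belongs to $L^p(\T\times\Sigma)$.
\end{lemma}

\begin{proof}
Put $f_k=\M|\nabla v_k|$. The functions $\nabla v_k$ are martingale differences of $\nabla u$, so $(\sum_k|\nabla v_k|^2)^{1/2}\in L^p$ by Burkholder's inequality \cite{Bur}. By the Fefferman--Stein inequality \cite{FS}, $\M$ is bounded on $L^a(\ell^b)$ for $1<a,b<\infty$. Hence $(\sum_kf_k^2)^{1/2}\in L^p$.

For $z\in P_k$ and $0<|x-z|<t_k/8$, define
\[
 T_kf(x)=\frac1{|x-z|}\int_{\{|x-z|<|y-z|<t_k/2\}}\frac{f(y)}{|y-z|^{n-1}}\,dy,
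\]
and set $T_kf=0$ elsewhere. We claim that
\begin{equation}\label{eq:hardy}
 |v_k|\le C\delta_k\,(f_k+T_kf_k)\qquad\text{almost everywhere}.
\end{equation}
Let $2\dist(x,W_k)\le R\le t_k$. Telescoping, and using the Poincar\'e inequality on $B(x,R)$ for functions with zero trace on $W_k$, we have at Lebesgue points
\[
 |v_k(x)|\le C\sum_{j\ge0}2^{-j}R\fint_{B(x,2^{-j}R)}|\nabla v_k|.
\]
If $\dist(x,P_k)\ge t_k/8$, take $R=2\dist(x,W_k)\le8\delta_k(x)$ to get \eqref{eq:hardy}. If $|x-z|<t_k/8$ with $z\in P_k$, then $\delta_k(x)\ge|x-z|$, and we take $R=t_k$. The terms with $2^{-j}R<4|x-z|$ add up to at most $C|x-z|f_k(x)$. In each remaining term, the average is at most $Cf_k(y)$ for all $y$ with $2^{-j-2}R<|y-z|<2^{-j-1}R$. So these terms add up to at most $C|x-z|T_kf_k(x)$, which proves \eqref{eq:hardy}.

Let $p'=p/(p-1)$ and choose $b$ with $n/(n-1)<b<\min\{2,p'\}$. For $\psi\ge0$, the function $T_k^*\psi$ vanishes outside the disjoint balls $B(z,t_k/2)$, $z\in P_k$. In such a ball, H\"older's inequality gives
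\[
 T_k^*\psi(y)\le\frac1{|y-z|^{n-1}}\int_{\{|x-z|<|y-z|\}}\frac{\psi(x)}{|x-z|}\,dx\le C\big(\M\psi^b(y)\big)^{1/b}.
\]
By the Fefferman--Stein inequality, $(\psi_k)\mapsto(T_k^*\psi_k)$ is bounded on $L^{p'}(\ell^2)$. By duality, $(\sum_k(T_kf_k)^2)^{1/2}\in L^p$, and the lemma follows from \eqref{eq:hardy}.
\end{proof}

Let $g=\M(\Gamma+\sup_k\E_k\rho)$. By Lemma~\ref{lem:hardy} and Doob's inequality, $g\in L^p$. We show that $C(g+|u|)$ is a Haj\l asz gradient of $u$. Take two points $\pi(x,\omega)$ and $\pi(x',\omega')$, outside a suitable null set, at distance $r>0$. The term $|u|$ handles the case $r\ge t_1/8$, so assume that $t_{k+1}/8\le r<t_k/8$. Put $B=B(x,2r)\subset\T$ and $\bar u(\omega)=\fint_B\E_ku(y,\omega)\,dy$. Since $|u-\E_ku|\le\Gamma\sum_{j>k}\delta_j\le8r\Gamma$ and $|\nabla\E_ku|\le\E_k\rho$, we have
\[
 |u(x,\omega)-\bar u(\omega)|\le Cr\,g(x,\omega),\qquad|u(x',\omega')-\bar u(\omega')|\le Cr\,g(x',\omega').
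\]

If the first $k$ signs of $\omega$ and $\omega'$ agree, then $\bar u(\omega)=\bar u(\omega')$. Otherwise they differ at exactly one index $j\le k$, for which $\delta_j(x)\le r$ and \eqref{eq:flip} holds. If $\dist(x,W_j)\le r$, the Poincar\'e inequality on $B$ for functions with zero trace on $W_j$ gives
\[
 |\bar u(\omega)-\bar u(\omega')|\le Cr\fint_B\big(\E_k\rho(y,\omega)+\E_k\rho(y,\omega')\big)\,dy\le Cr\big(g(x,\omega)+g(x',\omega')\big).
\]
In the remaining case $j=k$ and $\delta_k\le3r$ on $B$, so that
\[
 |\bar u(\omega)-\bar u(\omega')|\le2\fint_B|v_k(y,\omega)|\,dy\le6r\,g(x,\omega).
\]
Thus $u\in M^{1,p}(X)$, and the proof of Theorem~\ref{thm:example} is complete. \qed

\begin{thebibliography}{HKST15}

\bibitem[AYY22]{AYY} R.~Alvarado, D.~Yang and W.~Yuan, \emph{A measure characterization of embedding and extension domains for Sobolev, Triebel--Lizorkin, and Besov spaces on spaces of homogeneous type}, arXiv:2202.07124.

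\bibitem[BB11]{BB} A.~Bj\"orn and J.~Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem[Bou85]{Bou} J.~Bourgain, \emph{On Lipschitz embedding of finite metric spaces in Hilbert space}, Israel J. Math. 52 (1985), 46--52.

\bibitem[Bur66]{Bur} D.~L.~Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. 37 (1966), 1494--1504.

\bibitem[CKLR25]{CKLR} E.~Caputo, J.~Koivu, D.~Lu\v{c}i\'c and T.~Rajala, \emph{Closed BV-extension and $W^{1,1}$-extension sets}, preprint, 2025.

\bibitem[EB23]{EB} S.~Eriksson-Bique, \emph{Density of Lipschitz functions in energy}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem[FS71]{FS} C.~Fefferman and E.~M.~Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem[GIZ22]{GIZ} M.~Garc\'ia-Bravo, T.~Ikonen and Z.~Zhu, \emph{Extensions and approximations of Banach-valued Sobolev functions}, arXiv:2208.12594. Statement numbers refer to the version of August 2022.

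\bibitem[GIZ25]{GIZ2} M.~Garc\'ia-Bravo, T.~Ikonen and Z.~Zhu, \emph{On infinity thick quasiconvexity and applications}, arXiv:2509.01194.

\bibitem[GR26]{GR} M.~Garc\'ia-Bravo and T.~Rajala, \emph{Extension properties of planar subsets supporting a weak $(1,1)$-Poincar\'e inequality}, arXiv:2609.07790.

\bibitem[Geh73]{Geh} F.~W.~Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973), 265--277.

\bibitem[HK00]{HK} P.~Haj\l asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no.~688.

\bibitem[HKT08]{HKT} P.~Haj\l asz, P.~Koskela and H.~Tuominen, \emph{Measure density and extendability of Sobolev functions}, Rev. Mat. Iberoam. 24 (2008), 645--669.

\bibitem[HKST15]{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~T.~Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.

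\bibitem[KZ08]{KZ} S.~Keith and X.~Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. (2) 167 (2008), 575--599.

\bibitem[Kos98]{K98} P.~Koskela, \emph{Extensions and imbeddings}, J. Funct. Anal. 159 (1998), 369--383.

\bibitem[Kos99]{K99} P.~Koskela, \emph{Removable sets for Sobolev spaces}, Ark. Mat. 37 (1999), 291--304.

\bibitem[KRZ15]{KRZ} P.~Koskela, T.~Rajala and Y.~R.-Y.~Zhang, \emph{A geometric characterization of planar Sobolev extension domains}, arXiv:1502.04139.

\bibitem[KN74]{KN} L.~Kuipers and H.~Niederreiter, \emph{Uniform distribution of sequences}, Wiley, 1974.

\bibitem[Laa00]{Laa} T.~J.~Laakso, \emph{Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality}, Geom. Funct. Anal. 10 (2000), 111--123.

\bibitem[LLR17]{LLR} E.~Le Donne, S.~Li and T.~Rajala, \emph{Ahlfors-regular distances on the Heisenberg group without biLipschitz pieces}, Proc. Lond. Math. Soc. (3) 115 (2017), 348--380.

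\bibitem[Lew93]{Lew} J.~L.~Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations 18 (1993), 1515--1537.

\bibitem[Mat02]{Mat} J.~Matou\v{s}ek, \emph{Lectures on discrete geometry}, Graduate Texts in Mathematics 212, Springer, 2002.

\bibitem[Shv10]{Sh} P.~Shvartsman, \emph{On Sobolev extension domains in $\R^n$}, J. Funct. Anal. 258 (2010), 2205--2245.

\end{thebibliography}

\end{document}
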